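\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\disc}{\mathsf{disc}}

\title{Online Discrepancy Minimization by Swapping Two Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vectors $v_1,\ldots,v_T$ from the unit ball of $\R^n$ are revealed in sequence, and each must be signed before the next is seen. Bansal, Jiang, Meka, Singla and Sinha proved that, for i.i.d.\ arrivals, all signed prefix sums can be kept within $O((\log|\CS|+\log T)\log^3(nT))$ in every direction of a finite test set $\CS$.

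\medskip
We prove this theorem in under a page, with the bound $4\log(8T|\CS|/\delta)$ at failure probability $\delta$, and for any input that is independent of the algorithm's coins. Their theorems on Tusn\'ady's problem, convex bodies and multi-color discrepancy follow from the same argument.

\medskip
Like Liu, Sah and Sawhney, we maintain an exactly Gaussian state. The simplification is in the step that preserves it: inscribe a rectangle under the normal density and swap its two halves. The only estimates in the main proof are the area of this rectangle, the Gaussian tail bound and a union bound.
\end{abstract}

\section{Introduction}

Online vector balancing goes back to Spencer~\cite{Spe77}. At time $t\in[T]$ an algorithm sees a vector $v_t\in\R^n$ with $\|v_t\|_2\le1$ and commits to a sign $\chi_t\in\{\pm1\}$. Its aim is to keep every \emph{discrepancy vector} $d_t=\chi_1v_1+\cdots+\chi_tv_t$ small in a given norm.

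\paragraph{Offline setting.}
If the whole sequence is available at the start, Banaszczyk~\cite{Ban12} showed that all the $d_t$ can be kept in a constant multiple of any convex body of Gaussian measure at least $1-1/(2T)$. The case of the $\ell_\infty$-norm is the Koml\'os setting. A standard application is Tusn\'ady's problem, in which points are signed so as to balance all axis-parallel boxes.

\paragraph{Online setting.}
An adversary who sees $d_{t-1}$ can force $\|d_T\|_2=\sqrt T$ by presenting unit vectors orthogonal to it, so the input has to be restricted. Building on~\cite{BS20,BJSS20}, Bansal, Jiang, Meka, Singla and Sinha~\cite{BJMSS21} obtained poly-logarithmic bounds for i.i.d.\ vectors from an arbitrary distribution. Concurrently, Alweiss, Liu and Sawhney~\cite{ALS21} obtained $\ell_\infty$-discrepancy $O(\log(nT))$ for any sequence fixed in advance, and Liu, Sah and Sawhney~\cite{LSS22} later gave a second proof. Kulkarni, Reis and Rothvoss~\cite{KRR24} reached the optimal bound $O(\sqrt{\log T})$ for such sequences, and Aden-Ali~\cite{AA26} achieved it in linear time.

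\subsection{Our Results}

We give a short proof of the main theorem of~\cite{BJMSS21}, on arbitrary test directions, and recover the other four theorems of that paper. We number the five statements as they do. The contribution is the proof. Our bounds improve on~\cite{BJMSS21}, but they are at the level of~\cite{ALS21,LSS22} and do not reach the optimal ones of~\cite{KRR24,AA26}.

Call the input \emph{oblivious} if it lies in the Euclidean unit ball and is independent of the algorithm's random choices. An i.i.d.\ sample from any distribution on the unit ball is oblivious. Throughout, $T\ge2$ and $\delta\in(0,1)$. The high-probability statements of~\cite{BJMSS21} follow by taking $\delta=1/\mathrm{poly}(nT)$.

\paragraph{Online Koml\'os and Tusn\'ady settings.}
The bounds in~\cite{BJMSS21} for the next two theorems are $O(\log^4(nT))$ and $O_d(\log^{d+4}T)$.

\begin{theorem}[Online Koml\'os setting]\label{thm:komlos}
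There is an online algorithm which, on every oblivious input, achieves $\max_{t\le T}\|d_t\|_\infty\le4\log(8nT/\delta)$ with probability at least $1-\delta$.
\end{theorem}

For signed points $x_1,\ldots,x_T\in[0,1]^d$ and a box $B$, write $\disc_t(B)=|\sum_{\tau\le t}\chi_\tau\mathbf 1_B(x_\tau)|$.

\begin{theorem}[Online Tusn\'ady problem]\label{thm:tusnady}
Fix $c>0$ and a distribution $\mathsf p$ on $[0,1]^d$. There is an online algorithm that signs $T$ independent samples from $\mathsf p$ so that, with probability at least $1-T^{-c}$, every axis-parallel box $B$ has $\max_{t\le T}\disc_t(B)=O_{c,d}(\log^{d+1}T)$.
\end{theorem}

Both are consequences of the main theorem, for which the bound in~\cite{BJMSS21} is $O((\log|\CS|+\log T)\log^3(nT))$.

\begin{theorem}[Arbitrary test directions]\label{thm:main}
Let $\CS$ be a finite nonempty subset of the Euclidean unit ball of $\R^n$. There is an online algorithm which, on every oblivious input, with probability at least $1-\delta$ achieves
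\[
\max_{t\le T}\ \max_{z\in\CS}\ |\ip{d_t}{z}|\le4\log(8T|\CS|/\delta).
\]
\end{theorem}

The algorithm needs to know neither $\CS$ nor the input distribution.

\paragraph{Online Banaszczyk setting.}
The same algorithm handles general norms. In~\cite{BJMSS21} the following is proved with the bound $O(\log^5(nT))$, for input distributions with sub-exponential tails.

\begin{theorem}[Online Banaszczyk setting]\label{thm:ban}
Let $K\subseteq\R^n$ be a symmetric convex body of Gaussian measure at least $1/2$. There is an online algorithm which, on every oblivious input, achieves $\max_{t\le T}\|d_t\|_K\le10\log(8T/\delta)$ with probability at least $1-\delta$.
\end{theorem}

\paragraph{Online weighted multi-color discrepancy.}
Here each vector receives one of $R\ge2$ colors, which have weights $w_1,\ldots,w_R>0$. Let $d_c(t)$ be the sum of the vectors given color $c$ by time $t$. For a seminorm $\|\cdot\|_*$, put
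\[
\disc_t(\|\cdot\|_*)=\max_{c\ne c'}\frac{\|d_c(t)/w_c-d_{c'}(t)/w_{c'}\|_*}{1/w_c+1/w_{c'}}.
\]

\begin{theorem}[Weighted multi-color discrepancy]\label{thm:multi}
With $\CS$ and $K$ as above, let either $\|\cdot\|_*=\max_{z\in\CS}|\ip{\cdot}{z}|$ and $U=2\log(8RT|\CS|/\delta)$, or $\|\cdot\|_*=\|\cdot\|_K$ and $U=5\log(8RT/\delta)$. There is an online algorithm which, on every oblivious input, achieves $\max_{t\le T}\disc_t(\|\cdot\|_*)\le\lceil\log_2R\rceil\,U$ with probability at least $1-\delta$.
\end{theorem}

For weights in $[1,\eta]$ and $|\CS|=\mathrm{poly}(nT)$, this implies the respective bounds $O(\log^2(R\eta)\log^4(nT))$ and $O(\log^2(R\eta)\log^5(nT))$ of~\cite{BJMSS21}.

\subsection{High-Level Approach}

\paragraph{Where the work lies in earlier proofs.}
The proof in~\cite{BJMSS21} splits the input covariance into dyadic scales and bounds the drift of a potential by an anti-concentration argument. For convex bodies it adds chaining.

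The self-balancing walk~\cite{ALS21} biases $\chi_t$ linearly in $\ip{d_{t-1}}{v_t}$, which is possible only while this inner product is small. One therefore stops the walk when it is large and compares the stopped walk with a Gaussian. The comparison is an induction, using mean-preserving spreads and a matrix recursion, or alternatively exponential moments. Its conclusion is then fed back to show that the walk rarely stops.

The walk of~\cite{LSS22} preserves a Gaussian exactly, with steps $0$ and $\pm v_t$. Its transition probabilities are infinite alternating series, analyzed with the Jacobi triple product. The optimal bounds rest on an extension of Banaszczyk's theorem to trees~\cite{KRR24}, or on a coupling of three Metropolis chains whose steps always sum to $\pm v_t$~\cite{AA26}.

\paragraph{New step: a swap under the normal density.}
We keep $O(\log(T/\delta))$ independent Gaussian vectors and add $\chi_tv_t$ to one of them. The update amounts to exchanging two congruent rectangles, so it preserves the joint law without any calculation. There is no potential, comparison inequality, stopped process or balance equation. The probability that a step fails is known exactly and does not rely on any bound for $d_t$.

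\paragraph{Closest earlier work.}
The plan of writing $d_t$ as a difference of two Gaussians by running a stationary chain is due to Liu, Sah and Sawhney~\cite{LSS22}. They also remark that skipped vectors can be passed to further copies of the chain, and that logarithmically many copies suffice. Smirnov and Vershynin~\cite{SV26} and Aden-Ali~\cite{AA26} obtain stationary chains from the Metropolis rule. That rule could also be inserted into the remark of~\cite{LSS22}, after checking detailed balance and bounding the rejection probability. What we add is the swap, which replaces the construction and analysis of these chains and treats all the copies at once.

The ingredients of the swap are classical. Lifting a sample to a uniform point under its density underlies rejection and slice sampling~\cite{Nea03}. Finding a fair coin inside one of many independent summands is the Bernoulli part decomposition used for local limit theorems~\cite{DM95}.

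\section{Proof Overview}

Suppose that a Gaussian vector could be moved by $\pm v_t$ at each time without changing its law. Then $d_t$ would be the difference between its current and initial positions, and would have Gaussian tails. Only the component along $v_t$ moves, so for unit vectors the task is to move a normal variable $X$ by $\pm1$. As noted in~\cite{LSS22}, parity forbids doing this always: such a move negates $\mathbb E\cos(\pi X)$, which is positive.

Doing it with constant probability is easy. View $X$ as the first coordinate of a uniform point under the normal density. If the point lies in the rectangle of Figure~\ref{fig:swap}, translate it into the other half. Among $L$ independent points, one lies in the rectangle except with probability exponentially small in $L$. Moving the first such point changes the sum of the $L$ first coordinates by exactly $\pm1$.

\begin{figure}[ht]
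\centering
\begin{tikzpicture}[x=1.5cm,y=7cm]
\fill[black!10] (-1,0) rectangle (0,0.242);
\fill[black!25] (0,0) rectangle (1,0.242);
\draw (-1,0) rectangle (1,0.242);
\draw[thick,domain=-3:3,samples=80,smooth] plot (\x,{0.3989*exp(-(\x)*(\x)/2)});
\draw (-3.1,0)--(3.1,0);
\draw[<->,thick] (-0.5,0.12)--(0.5,0.12);
\foreach \a in {-1,0,1} \node[below] at (\a,0) {$\a$};
\end{tikzpicture}
\caption{The rectangle $Q$. Swapping its halves preserves area and moves each of its points horizontally by $\pm1$.}
\label{fig:swap}
\end{figure}

\section{Preliminaries}

Logarithms are natural unless a base is shown. We write $\varphi(x)=e^{-x^2/2}/\sqrt{2\pi}$ for the standard normal density, $\gamma_n$ for the standard Gaussian measure, $B_2^n$ for the Euclidean unit ball, and $\|\cdot\|_K$ for the norm with unit ball $K$. The rectangle
\[
Q=[-1,1)\times[0,\varphi(1)]
\]
lies under the graph of $\varphi$ and has area $2\varphi(1)=\sqrt{2/(\pi e)}>0.48$.

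Let $g$ be a standard Gaussian vector. For a unit vector $v$, the variable $\ip gv$ is standard normal and independent of $g-\ip gv v$. For $\|z\|_2\le1$ and $r\ge0$, we have $\BP[|\ip gz|>r]\le2e^{-r^2/2}$.

The next fact is used only for convex bodies, and not for Theorems~\ref{thm:komlos}--\ref{thm:main}.

\begin{proposition}[Gaussian concentration~\cite{Bor75}]\label{prop:conc}
If $A\subseteq\R^n$ is closed and $\gamma_n(A)\ge1/2$, then $\gamma_n(A+rB_2^n)\ge1-e^{-r^2/2}$ for all $r\ge0$.
\end{proposition}

\section{Reduction to Fixed Unit Vectors}\label{sec:reduction}

Conditioning on an oblivious input does not affect the algorithm's coins, so we treat $v_1,\ldots,v_T$ as fixed. Appending the coordinate $(1-\|v_t\|_2^2)^{1/2}$ turns each $v_t$ into a unit vector of $\R^{n+1}$. Deleting the last coordinate afterwards recovers $d_t$ and maps standard Gaussian vectors to standard Gaussian vectors. Hence, in describing the algorithm and proving Lemma~\ref{lem:gauss}, we may assume that $\|v_t\|_2=1$ for all $t$.

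\section{Discrepancy for Arbitrary Test Vectors}

We first derive the two applications of Theorem~\ref{thm:main}. Its proof, in Section~\ref{sec:proof}, does not depend on them.

\subsection{The Online Koml\'os Setting}

\begin{proof}[Proof of Theorem~\ref{thm:komlos}]
Apply Theorem~\ref{thm:main} with the standard basis as $\CS$.
\end{proof}

\subsection{The Online Tusn\'ady Problem}

We use the dyadic reduction of~\cite{BJMSS21,ALS21}, written so as to allow atoms.

\begin{proof}[Proof of Theorem~\ref{thm:tusnady}]
On each axis, with marginal distribution function $F$, cut $[0,1]$ at the points $\min\{x:F(x)\ge j/T\}$ for $1\le j<T$. The cut points and the at most $T$ remaining intervals, called \emph{gaps}, partition $[0,1]$ into fewer than $2T$ \emph{cells}. Each gap has probability at most $1/T$. Group consecutive cells into dyadic blocks on $h=\lceil\log_2(2T)\rceil+1$ levels. Every cell lies in one block per level, and every run of consecutive cells is a disjoint union of at most $2h$ blocks.

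Index coordinates by products of $d$ blocks, one from each axis. Let $v_t$ be the $0/1$ vector recording which products contain $x_t$, so that $\|v_t\|_2=h^{d/2}$. A \emph{grid box} is a product of runs, and there are at most $(2T)^{2d}$ of them. Each grid box $B$ is a disjoint union of at most $(2h)^d$ products of blocks. Thus $\disc_t(B)=|\ip{d_t}{z_B}|$ for a $0/1$ vector $z_B$ of norm at most $(2h)^{d/2}$. After rescaling, Theorem~\ref{thm:main} with $\delta=T^{-c}/2$ bounds all these discrepancies by $O_{c,d}(\log^{d+1}T)$.

Any box consists of a possibly empty grid box and a remainder covered by at most $2d$ slabs, each defined by one coordinate lying in one gap. There are at most $dT$ such slabs, and each receives $k$ or more points with probability at most $\binom Tk T^{-k}\le1/k!$. So with probability at least $1-T^{-c}/2$, every slab receives $O_{c,d}(\log T)$ points. The remainder then adds only $O_{c,d}(\log T)$ to the discrepancy.
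\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\paragraph{Algorithm.}
Let $L=\lceil2\log(2T/\delta)\rceil$, and sample independent standard Gaussian vectors $g_1,\ldots,g_L$. When $v_t$ arrives:
\begin{enumerate}[itemsep=2pt]
\item For each $i$, let $x_i=\ip{g_i}{v_t}$ and $P_i=(x_i,\,u_i\varphi(x_i))$, where the $u_i$ are fresh independent uniform samples from $[0,1]$.
\item Take the first $i$ with $P_i\in Q$. Output $\chi_t=+1$ if $x_i<0$ and $\chi_t=-1$ otherwise, and replace $g_i$ by $g_i+\chi_tv_t$.
\item If there is no such $i$, the step \emph{fails}: output $\chi_t=+1$ and leave every $g_i$ unchanged.
\end{enumerate}

\paragraph{Analysis.}
Let $G_t$ be the value of $(g_1+\cdots+g_L)/\sqrt L$ after $t$ steps.

\begin{lemma}\label{lem:gauss}
Each of $G_0,\ldots,G_T$ is a standard Gaussian vector. With probability at least $1-\delta/2$, we have $d_t=\sqrt L\,(G_t-G_0)$ for all $t\le T$.
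\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=\sqrt{2\log(8T|\CS|/\delta)}$, so that $L\le r^2$. The probability that $|\ip{G_t}{z}|>r$ for some $0\le t\le T$ and $z\in\CS$ is at most $(T+1)|\CS|\cdot2e^{-r^2/2}\le\delta/2$. By the lemma, with probability at least $1-\delta$ we have $|\ip{d_t}{z}|\le2r\sqrt L\le2r^2$ for all $t$ and $z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
We show by induction that $g_1,\ldots,g_L$ are independent standard Gaussian vectors at every time, which gives the first claim. Suppose this holds before step $t$, and write $g_i=x_iv_t+g_i^\perp$. The $x_i$ are independent standard normal variables, independent of all the $g_i^\perp$. Hence the points $P_i$ are independent, uniform in the region between the horizontal axis and the graph of $\varphi$, and independent of all the $g_i^\perp$.

Condition on the $g_i^\perp$ and on the set $I=\{i:P_i\in Q\}$. The points remain independent, and those indexed by $I$ are uniform in $Q$. If $I$ is empty, nothing moves. Otherwise the step adds $\chi_t$ to the first coordinate of $P_{\min I}$. This is the map that swaps the two halves of $Q$, so the point remains uniform in $Q$. In either case the conditional law of $(x_1,\ldots,x_L)$ is unchanged. Averaging over the conditioning, the law of $(g_1,\ldots,g_L)$ is unchanged, which completes the induction.

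Since $Q$ has area greater than $0.48$, step $t$ fails with probability at most $0.52^L\le e^{-L/2}\le\delta/(2T)$. Every step that does not fail adds $\chi_tv_t$ to $g_1+\cdots+g_L$. A union bound over $t$ gives the second claim.
\end{proof}

\paragraph{Running time.}
The points $P_i$ can be generated one at a time until one lands in $Q$. On average fewer than $1/0.48<2.1$ are needed, so after initialization each step takes $O(n)$ operations on real numbers in expectation.

\section{Discrepancy with respect to Convex Bodies}

\begin{proof}[Proof of Theorem~\ref{thm:ban}]
First, $\frac12B_2^n\subseteq K$. Otherwise, separation and symmetry would place $K$ in a slab $\{y:|\ip y\theta|\le1/2\}$ with $\|\theta\|_2=1$, whose Gaussian measure is at most $\varphi(0)<1/2$. Therefore $K+rB_2^n\subseteq(1+2r)K$ for all $r\ge0$.

Run the algorithm of Section~\ref{sec:proof} and let $r=\sqrt{2\log(8T/\delta)}$, so that $r\ge2$ and $L\le r^2$. By Proposition~\ref{prop:conc}, the probability that $\|G_t\|_K>1+2r$ for some $0\le t\le T$ is at most $(T+1)e^{-r^2/2}\le\delta/2$. By Lemma~\ref{lem:gauss}, with probability at least $1-\delta$,
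\[
\|d_t\|_K\le2\sqrt L\,(1+2r)\le5r^2=10\log(8T/\delta)\qquad\text{for all }t\le T.\qedhere
\]
\end{proof}

\section{Generalization to Weighted Multi-Color Discrepancy}

We route each vector down a binary tree of colors. This reduction is standard offline, as noted in~\cite{BJMSS21}, and it works online once the two-color guarantee holds for oblivious inputs. See~\cite{ADMR21,HPVX25} for earlier weighted and multi-color results in that model.

\subsection{Unequal Weights}\label{sec:bias}

Fix $\alpha\in(-1,1)$ and cut $Q$ at $\alpha$ instead of $0$. That is, in the second step of the algorithm, output $\chi_t=+1$ if $x_i<\alpha$ and $\chi_t=-1$ otherwise, and add $(\chi_t-\alpha)v_t$ to $g_i$. This translates $[-1,\alpha)$ onto $[-\alpha,1)$ and $[\alpha,1)$ onto $[-1,-\alpha)$, so it again preserves the uniform distribution on $Q$. The proofs of Lemma~\ref{lem:gauss} and Theorems~\ref{thm:main} and~\ref{thm:ban} therefore apply with $\sum_{\tau\le t}(\chi_\tau-\alpha)v_\tau$ in place of $d_t$.

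\subsection{Algorithm and Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Take a binary tree of height $h=\lceil\log_2R\rceil$ whose leaves are the colors and whose $R-1$ internal nodes have two children each. For a node $a$, let $w_a$ be the total weight of the leaves below it, and let $d_a(t)$ be the sum of the vectors that have reached it by time $t$. An internal node $a$ with children $b,b'$ runs its own independent copy of the algorithm of Section~\ref{sec:bias}, with $\alpha=2w_b/w_a-1$ and failure probability $\delta/R$. It sends a vector to $b$ if the sign is $+1$, and to $b'$ otherwise. Summing over the vectors that have reached $a$ by time $t$,
\[
d_b(t)-\frac{w_b}{w_a}d_a(t)=-\Big(d_{b'}(t)-\frac{w_{b'}}{w_a}d_a(t)\Big)=\frac12\sum_\tau(\chi_\tau-\alpha)v_\tau .
\]

The sequence reaching $a$ depends only on the input and on the coins of the proper ancestors of $a$, so it is oblivious for the copy at $a$. Hence, with probability at least $1-\delta$, the displayed vector has seminorm at most $U$ for all $a$ and $t$. On this event, $\|d_b(t)/w_b-d_a(t)/w_a\|_*\le U/w_b$ for every node $b$ with parent $a$.

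Every node on the path from the root $o$ to a color $c$ has weight at least $w_c$. Summing along this path gives
\[
\|d_c(t)/w_c-d_o(t)/w_o\|_*\le hU/w_c .
\]
The triangle inequality for two colors $c,c'$ now gives $\disc_t(\|\cdot\|_*)\le hU$.
\end{proof}

\end{document}
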